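# Homomorphic Quantum Error Correction with Noisy Encryption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Pauli-mask encryption of stabilizer codewords when the encrypting gates are noisy and a possibly malicious server receives the code block together with its environment. For every $[[n,k,d]]$ code and every distribution of masks we prove necessary and sufficient criteria for compatibility and for secrecy. Noise of strength $\eta$ causes worst-case leakage $\Theta(\eta^\delta)$, where $\delta\le d$ is an explicit secrecy distance. This extends the criterion and classification of Sen and Martin-Delgado, whose two-bit block mask has $\delta\le1$ and reveals key information under ordinary noise. A uniformly random element of the normalizer is compatible with every code, needs a key of $2k$ bits, reaches $\delta=d$ and is optimal among compatible masks. For low-density parity-check codes it has a constant secrecy threshold, even if every gate leaks coherently. In two leak models its threshold is exactly the erasure threshold and the optimal decoding threshold of the code, respectively. Finally, for the planar surface code under weak constant noise, $\Theta(d\log(d/\varepsilon))$ random bits are necessary and sufficient for leakage $\varepsilon$.

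## I. Introduction

Quantum homomorphic encryption (QHE) lets a server process quantum data that it cannot read. Many schemes start from the quantum one-time pad [1], in which the client applies a random Pauli operator and keeps its label as the key. Clifford gates only relabel this operator, and $T$ gates can be handled with auxiliary Bell pairs [2,3].

On real hardware the data must also be encoded, and the mask must leave the server able to correct errors. Encoding creates a second difficulty. A logical Pauli operator is applied by many physical gates, each imperfect in a way that depends on which gate was requested. The server receives all these imperfections, so a larger block can carry more evidence about the key.

Several QHE schemes incorporate quantum codes [4–6]. The work closest to ours is that of Sen and Martin-Delgado [7]. They proved that the block mask $(X^aZ^b)^{\otimes n}$ preserves an $[[n,1,d]]$ code space exactly when $X^{\otimes n}$ and $Z^{\otimes n}$ commute with the stabilizer. They sorted codes into three classes by the action of these operators, proposed fixed logical Pauli operators as a general alternative, and left the security analysis open.

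Leakage caused by noise has been studied in related settings. Shukla, Browne and Nishio showed that syndromes carry fingerprints of logical gates [8]. Shen and Zhong bounded what the syndrome record of a surface-code memory reveals to an observer without access to the data qubits [9]. Kapourniotis, Leichtle, Music and Ollivier proved a threshold theorem for blind verification with concatenated codes, when each gate leaks either its full description or nothing [10]. They left open the case of coherent leaks, in which every gate always leaks a little. For arbitrary stabilizer codes and Pauli masks, we ask:

- (a) Which masks are compatible and secret, and to what order in the noise?
- (b) Does secrecy survive constant noise as the code grows, and which mask is best?
- (c) How much randomness does this require?

We restrict neither the server's behavior nor its computing power. We do assume that the client's classical randomness and final decryption are private.

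Our answers are as follows. First, for (a), one Fourier transform decides compatibility, secrecy and the exact order of the leakage (Proposition 1). The criterion of Ref. [7] is a special case, and both masks proposed there leak at first order or worse. Second, for (b), a random normalizer element has a secrecy threshold on every low-density parity-check (LDPC) family whose distance grows faster than $\log n$ (Proposition 2). It needs one layer of Pauli gates and no extra qubits. To our knowledge this is the first such threshold that allows coherent leaks from the encrypting gates. We also prove that this mask is optimal and identify its threshold in two models (Proposition 3). Third, for (c), we prove an entropy bound valid for all Pauli masks (Proposition 4) and match it on the planar surface code (Corollary 3).

Several ingredients are known. Hiding a message in a random coset is wiretap coding [11], and the Fourier description of Pauli masks appears in Ref. [12]. Beale and Wallman used random stabilizers to remove coherence from noise [13]. Proposition 3 follows the duality between leakage and error correction developed in Refs. [14,15]. Proposition 2 uses fault expansions [16] and cluster counting [17]. Coherent-noise thresholds for decoding were proved recently [18,19], whereas ours concerns secrecy against the holder of the block. Proposition 4 combines the area theorem for erasure channels [20] with the complex-analytic method of lossy population recovery [21,22].

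Section II defines masks, noise and leakage. Section III gives two examples, followed by the general criterion, the classification and the thresholds. Section IV determines the randomness cost, and Section V states the scope of the results. Appendix A proves an auxiliary estimate.

## II. Homomorphic encryption with noisy Pauli masks

We label Hermitian Pauli operators $\sigma_v$ by vectors $v=(v_1,\dots,v_n)$ in $V=(\mathbb F_2^2)^n$, so that $\sigma_u\sigma_v=(-1)^{\langle u,v\rangle}\sigma_v\sigma_u$. We write $|v|$ for the weight, $v_F$ for the restriction to a set $F$ of qubits, and $\mathcal P_v(\rho)=\sigma_v\rho\sigma_v$.

An $[[n,k,d]]$ code with $k\ge1$ has a subspace $S\subset V$ of stabilizer labels and a normalizer $N=S^\perp$. The distance $d$ is the least weight in $N\setminus S$. A set of generators has *degree* $z\ge2$ if each qubit shares a generator with fewer than $z$ other qubits. LDPC families have bounded degree.

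A *mask* is a probability distribution $\mu$ on $V$. The client draws $v$ from $\mu$ and applies $\sigma_v$. Define

$$\hat\mu(u)=\sum_v\mu(v)(-1)^{\langle u,v\rangle}.$$

If $\mu$ is uniform on a subspace $M$, then $\hat\mu$ is the indicator function of $M^\perp$. The mask is *compatible* if every operator it can apply preserves the code space. Decryption then needs only the class $c=v+S\in N/S$. We call these $2k$ bits the *key*.

A noisy implementation applies $\Lambda_v\circ\mathcal P_v$ for some channel $\Lambda_v$. Its whole output, which may include an environment, goes to the server. The server therefore sees the channel $\mathcal E=\sum_v\mu(v)\Lambda_v\circ\mathcal P_v$. The *leakage* is

$$\Delta=\sup_{\rho,\rho'}\tfrac12\big\|(\mathcal E\otimes\mathrm{id})(\rho-\rho')\big\|_1. \tag{1}$$

Here $\rho,\rho'$ range over states of the code space and a reference system that have the same reference marginal. No server can distinguish two such plaintexts with advantage above $\Delta$. Conversely, a statistic in $[-1,1]$ with means $\pm m$ on two plaintexts shows that $\Delta\ge|m|$.

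We say that the noise has *strength* $\eta$ if $\Lambda_v=\sum_{F\subseteq\{1,\dots,n\}}\Gamma_{F,v}$, where the linear map $\Gamma_{F,v}$ depends on $v$ only through $v_F$, and

$$\Big\|\sum_{F\supseteq A,\ F\cap B=\emptyset}\Gamma_{F,v}\Big\|_\diamond\le\eta^{|A|} \tag{2}$$

for all $v$ and all disjoint sets $A,B$. The maps $\Gamma_{F,v}$ need not be positive. We write $\Delta_\eta(\mu)$ for the supremum of $\Delta$ over noise of strength $\eta$. The definition covers three standard situations.

1. *Independent gate noise.* Let $\Lambda_v=\bigotimes_j\Lambda_{j,v_j}$, where $\|\Lambda_{j,v_j}-\Lambda_j\|_\diamond\le\eta$ for fixed channels $\Lambda_j$. Expand each factor as $\Lambda_j+(\Lambda_{j,v_j}-\Lambda_j)$. The sum in Eq. (2) is then a tensor product of $|A|$ differences and $n-|A|$ channels. Over-rotations and damping are of this type.
2. *Local stochastic faults.* A random set $F$, independent of the mask and plaintext, satisfies $\Pr[A\subseteq F]\le\eta^{|A|}$ for all $A$. An adversary learns $v_F$ and acts arbitrarily on those qubits.
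3. *Both in sequence.* Stochastic faults of strength $\eta_1$ on a set $F_1$, left by an encoder, precede independent gate noise of strength $\eta_2$. Take $F$ to be the union of the two fault sets. The norm in Eq. (2) is at most $\mathbb E\,\eta_2^{|A\setminus F_1|}\le(\eta_1+\eta_2)^{|A|}$.

Two models with otherwise perfect gates will be useful. In the *flagged leak* of rate $q$, each pair $(j,v_j)$ reaches the server independently with probability $q$. Its strength is $q$. In the *coherent leak* defined by a distribution $\pi$ on $\mathbb F_2^2$, gate $j$ always emits

$$|\phi_{v_j}\rangle=\sum_{u\in\mathbb F_2^2}\sqrt{\pi(u)}\,(-1)^{\langle u,v_j\rangle}|u\rangle. \tag{3}$$

Comparison with $|0\rangle$ gives strength $2\sqrt{1-\pi(0)}$. Distinct pure states have no common convex component, so this model cannot be written as an occasional stochastic leak.

## III. Quantum error correction on noisily encrypted data

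We begin with two attacks on the block mask $(X^aZ^b)^{\otimes n}$. In both, the mask is compatible, the stabilizer generators have degree $z$, and $N$ contains no vector of weight one. The general results follow.

### A. Depolarizing gate noise

Here an honest server learns about the key from the syndrome alone. Suppose that each applied $X$ or $Z$ gate is followed by depolarizing noise that shrinks the Bloch vector by a factor $\lambda\in(0,1)$. Each qubit then suffers $a+b$ noisy gates, as in the noise estimate of Ref. [7].

Choose a maximal family of $m$ generators with disjoint supports. These cover at most $mz$ qubits. Every qubit lies in a generator that meets one of them, so $m\ge n/z^2$.

The $m$ measurement outcomes are independent, and generator $g$ has mean $\lambda^{(a+b)|g|}$. Consecutive values of $a+b$ thus give mean outcomes separated by at least $\theta=\lambda^z(1-\lambda)$. By Hoeffding's inequality, one ideal round of syndrome extraction determines $a+b$ with error probability at most $2\exp(-n\theta^2/8z^2)$. The observable $Y^{\otimes n}$ is then no longer masked.

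### B. Amplitude damping before perfect gates

Reference [7] notes that the gate count depends on the key and suggests padding with idle gates. The next attack works even when all gates are perfect. Let each qubit undergo amplitude damping with probability $\gamma$ just before encryption.

Choose a set $J$ of at least $n/z$ qubits, no two of which share a generator. Each single-qubit part of a vector of $N$ supported in $J$ would itself lie in $N$, so that vector is zero. Every codeword is therefore maximally mixed on $J$.

After damping and encryption these qubits are independent, each in the state $(I+(-1)^a\gamma Z)/2$. A majority vote of $Z$ measurements returns $a$ with error probability at most $\exp(-n\gamma^2/2z)$.

### C. Stabilizer codes and homomorphic secrecy

Both attacks work because a single physical gate is correlated with the key. To measure how many gates must be inspected in general, define the *secrecy distance*

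$$\delta(\mu)=\min\{|u|:\ \hat\mu(\ell+u)\ne0\text{ for some }\ell\in N\setminus S\}. \tag{4}$$

Taking $u=\ell$ shows that $\delta\le d$. Call a set $F$ *safe* if $\hat\mu(\ell+u)=0$ for all $\ell\in N\setminus S$ and all $u$ supported in $F$.

**Lemma 1.** *If $F$ is safe and the linear maps $\Gamma_v$ depend only on $v_F$, then $\sum_v\mu(v)(\Gamma_v\circ\mathcal P_v)\otimes\mathrm{id}$ annihilates every difference $\rho-\rho'$ in Eq. (1).*

*Proof.* Expand $\rho-\rho'=\sum_\ell\sigma_\ell\otimes R_\ell$. For $\ell\notin N$ we have $R_\ell=0$, because both states are supported on the code space. For $\ell\in S$ we have $R_\ell=0$, because the reference marginals agree. Write $\Gamma_v=\sum_u(-1)^{\langle u,v\rangle}\tilde\Gamma_u$, with $u$ supported in $F$. The image of $\rho-\rho'$ is

$$\sum_u\sum_{\ell\in N\setminus S}\hat\mu(\ell+u)\,\tilde\Gamma_u(\sigma_\ell)\otimes R_\ell=0.\qquad\square$$

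**Proposition 1. Compatibility and secrecy for arbitrary Pauli masks**

*Let $\mu$ be any mask on an $[[n,k,d]]$ stabilizer code, and let $\delta=\delta(\mu)$.*

1. *The mask is compatible if and only if $\hat\mu(g)=1$ for every stabilizer generator $g$.*
2. *With perfect gates, $\Delta=0$ if and only if $\delta\ge1$.*
3. *There is $\alpha>0$, independent of $\eta$, such that*

$$\alpha\,\eta^\delta\le\Delta_\eta(\mu)\le\binom n\delta\eta^\delta\qquad(0<\eta\le1). \tag{5}$$

*If $\mu$ is uniform on a subspace, one can take $\alpha=1$.*

*Proof.* A Pauli operator preserves the code space if it commutes with all generators, and otherwise maps it to an orthogonal space. Since $\hat\mu(g)$ is an average of commutation signs, it equals $1$ exactly when all these signs are positive. This proves the first statement.

The upper bound in Eq. (5) is trivial for $\delta=0$. Otherwise, sets of fewer than $\delta$ qubits are safe, and Lemma 1 removes their terms. Group the remaining sets $F$ by the set $A$ of their $\delta$ smallest elements. Each group is a sum of the form (2), with $B=\{j:j<\max A\}\setminus A$. There are $\binom n\delta$ groups, each of norm at most $\eta^\delta$.

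For the lower bound, let $u$ and $\ell$ attain the minimum in Eq. (4), and put $\alpha=|\hat\mu(\ell+u)|$. Use the flagged leak of rate $\eta$ and two codewords with $\sigma_\ell=\pm1$. Measuring $\sigma_\ell$ on the ciphertext gives $\pm(-1)^{\langle\ell,v\rangle}$. If the whole support of $u$ has leaked, the server multiplies this outcome by $(-1)^{\langle u,v\rangle}$. Otherwise it outputs $0$. The two means are $\pm\eta^\delta\hat\mu(\ell+u)$, which gives the bound.

When $\delta=0$ this attack needs no leak. When $\delta\ge1$ the empty set is safe, so perfect gates give $\Delta=0$. This proves the second statement. $\square$

### D. Classification of masks by secrecy distance

We now apply the criterion to the block mask, and then to masks that exist for every code.

**Corollary 1. The block mask**

*The block mask is compatible if and only if $X^{\otimes n}$ and $Z^{\otimes n}$ commute with all generators. It always has $\delta\le1$. Equality holds if and only if it is compatible, $k=1$ and $n$ is odd.*

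*Proof.* The mask is uniform on the span $M$ of the labels of $X^{\otimes n}$ and $Z^{\otimes n}$. The first claim, which is the criterion of Ref. [7], follows from Proposition 1. Vectors on a single qubit realize all four linear functionals on $M$. Every $\ell$ is therefore within distance one of $M^\perp$, and $\delta\le1$.

Next, $\delta\ge1$ means $M^\perp\cap N\subseteq S$, or equivalently $N\subseteq M+S$. Since $\dim N=n+k$ and $\dim(M+S)\le n-k+2$, this holds exactly when $k=1$ and $N=M\oplus S$. For $k=1$, two vectors of $N$ form a basis of $N/S$ exactly when they anticommute. The two block operators do so exactly when $n$ is odd. $\square$

Call a mask a *linear pad* if it is uniform on a subspace $M$ with $M+S=N$, and put $M_0=M\cap S$. The logical-Pauli mask of Ref. [7] has $M_0=0$. At the other extreme is the *normalizer mask* $\mu_N$, with $M=N$. It is a random logical Pauli operator times a random stabilizer, multiplied classically and applied as one layer.

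**Corollary 2. Linear pads**

*Every linear pad is compatible. A set is safe if and only if it supports no vector of $M_0^\perp\setminus M^\perp$, and $\delta$ is the least weight of such a vector. In particular, fixed logical representatives give $\delta=1$, and the normalizer mask gives $\delta=d$.*

*Proof.* Compatibility follows from $M\subseteq N$. A set is unsafe exactly when it supports a vector $m+\ell$ with $m\in M^\perp$ and $\ell\in N\setminus S$. We have $M^\perp+N=M_0^\perp$ and $M^\perp\cap N=S$, so these vectors form $M_0^\perp\setminus M^\perp$. For $M_0=0$ this set contains a vector of weight one. For $M=N$ it is $N\setminus S$. $\square$

**Table I.** Secrecy distances of Pauli masks. The strip mask is defined in Sec. IV B.

| Mask | Compatible with | Key bits | Random bits | $\delta$ |
|---|---|---|---|---|
| Block mask | codes of Corollary 1 | $2$ | $2$ | $0$ or $1$ |
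| Fixed logical operators | every code | $2k$ | $2k$ | $1$ |
| Strip mask of width $w$ | planar surface code | $2$ | $2+2d(w-1)$ | $\ge w$ |
| Normalizer mask | every code | $2k$ | $n+k$ | $d$ |
| Independent pad on each qubit | no code with $k<n$ | $2n$ | $2n$ | $d$ |

### E. A secrecy threshold for LDPC codes

The binomial factor in Eq. (5) gives no threshold when $d=o(n)$. The next result removes this factor. For a linear pad, encryption with key $c$ acts on the code space as the ideal logical Pauli operator $c$ followed by the channel $\bar\Lambda_c=\mathbb E[\Lambda_v\mid c]$. We show that this channel is almost independent of the key.

**Proposition 2. Threshold for secrecy and key independence**

*Consider a linear pad with secrecy distance $\delta$ for which $M_0$ has generators of degree $z$. For any noise of strength $\eta<1/(ez)$ and any keys $c,c'$,*

$$\max\Big\{\Delta,\ \tfrac12\|\bar\Lambda_c-\bar\Lambda_{c'}\|_\diamond\Big\}\le\frac{2n\,(ez\eta)^\delta}{1-ez\eta}. \tag{6}$$

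*In particular, this holds with $\delta=d$ for the normalizer mask on any code with generators of degree $z$.*

*Proof.* Join two qubits when they share a generator of $M_0$. We first show that $F$ is safe if all its connected components have fewer than $\delta$ qubits. Let $u\in M_0^\perp$ be supported in $F$. A generator meets at most one component, so the restriction of $u$ to each component lies in $M_0^\perp$. It has weight below $\delta$ and hence lies in $M^\perp$. Thus $u\in M^\perp$, and Corollary 2 applies.

Let $\mathcal K$ be the family of connected sets with at least $\delta$ qubits. For $C\in\mathcal K$, let $\chi_C(F)$ indicate that $C$ is a component of $F$. This means that $C\subseteq F$ and that $F$ avoids the set $\partial C$ of outside neighbors of $C$. Define

$$\mathcal B_v=\sum_F\Big[1-\prod_{C\in\mathcal K}\big(1-\chi_C(F)\big)\Big]\Gamma_{F,v}.$$

Then $\Lambda_v-\mathcal B_v$ contains only terms with safe $F$.

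Expand the bracket as a signed sum of products $\prod_{C\in\mathcal J}\chi_C$ over nonempty $\mathcal J\subseteq\mathcal K$. If such a product is not identically zero, the sets in $\mathcal J$ are pairwise disjoint, and $A=\bigcup C$ is disjoint from $B=\bigcup\partial C$. The product is then the indicator of the range of summation in Eq. (2). Hence

$$\|\mathcal B_v\|_\diamond\le\prod_{C\in\mathcal K}\big(1+\eta^{|C|}\big)-1\le\exp\Big(\sum_{C\in\mathcal K}\eta^{|C|}\Big)-1.$$

At most $(ez)^s$ connected sets of size $s$ contain a given qubit. To see this, select each qubit independently with probability $1/z$. Each such set is the component of that qubit with probability at least $z^{-s}(1-1/z)^{(z-1)s}\ge(ez)^{-s}$, and these events are disjoint. Summing over $s\ge\delta$ gives

$$\|\mathcal B_v\|_\diamond\le e^\xi-1,\qquad \xi=\frac{n(ez\eta)^\delta}{1-ez\eta}.$$

Lemma 1 now yields $\Delta\le e^\xi-1$.

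Given the key, $v$ is uniform on a coset of $M_0$ in $M$. Let $u$ be supported in a safe set $F$. If $u\notin M_0^\perp$, the conditional mean of $(-1)^{\langle u,v\rangle}$ is $0$. Otherwise $u\in M^\perp$ and the mean is $1$. The conditional law of $v_F$ is therefore the same for all keys, and

$$\bar\Lambda_c-\bar\Lambda_{c'}=\mathbb E[\mathcal B_v\mid c]-\mathbb E[\mathcal B_v\mid c'].$$

Both quantities in Eq. (6) are thus at most $\min\{1,e^\xi-1\}\le2\xi$. $\square$

The bound also covers encrypted computation. Reference [7] runs the scheme of Ref. [3] on logical qubits, using encoded Bell pairs for the $T$ gates. A linear pad acts on codewords as a uniform logical Pauli operator, so the same procedure applies. Besides the ciphertext, the server receives only Bell halves prepared independently of the mask and plaintext. Regarding $m$ blocks as one code replaces $n$ by $mn$ in Eq. (6). The result bounds the advantage of any server, whatever the size of the circuit.

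### F. Optimality and exact thresholds

The constant $1/(ez)$ covers all noise of the form (2). For the two leak models of Sec. II the threshold can be identified exactly. Let $P_{\rm er}(q)$ be the probability that a random set of density $q$ supports a vector of $N\setminus S$, that is, that its erasure is uncorrectable. Let $P_{\rm ML}(\pi)$ be the failure probability of maximum-likelihood decoding for independent Pauli errors with distribution $\pi$.

**Proposition 3. Optimality of the normalizer mask**

*The following hold for every stabilizer code.*

1. *For every $\eta$ and every compatible mask $\mu$, $\Delta_\eta(\mu_N)\le\Delta_\eta(\mu)$.*
2. *Under the flagged leak, every mask has $\Delta\ge P_{\rm er}(q)/2$, and $\mu_N$ has $\Delta\le P_{\rm er}(q)$.*
3. *Under the coherent leak, $\mu_N$ has $P_{\rm ML}(\pi)\le\Delta\le2\sqrt{P_{\rm ML}(\pi)}$.*

*Proof.* (1) If $v$ is drawn from $\mu$ and $v'$ is independent and uniform on $N$, then $v+v'$ is uniform on $N$. The channel of $\mu_N$ is therefore

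$$\mathbb E_{v'}\Big[\sum_v\mu(v)\,\Lambda_{v+v'}\circ\mathcal P_v\Big]\circ\mathcal P_{v'}.$$

For fixed $v'$, the noise $v\mapsto\Lambda_{v+v'}$ has strength $\eta$, and $\mathcal P_{v'}$ preserves the set of pairs in Eq. (1). The triangle inequality gives the claim.

(2) The upper bound follows from Lemma 1 and Corollary 2. For the lower bound, let $\rho$ be maximally entangled between the code space and the reference, and let $\rho'$ be the product of its marginals. When the leaked set supports some $\ell\in N\setminus S$, measure $\sigma_\ell$ and correct its sign using the leaked labels. Accept if the result matches the corresponding measurement on the reference, and reject in all other cases. The acceptance probabilities are $P_{\rm er}$ for $\rho$ and $P_{\rm er}/2$ for $\rho'$.

(3) Extend $\pi$ to the product distribution on $V$. Averaging the emitted state over $S$ removes the entry $|u\rangle\langle u'|$ unless $u+u'\in N$. For a key $c$ with representative $v$, the emitted state is thus

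$$\tau_c=\bigoplus_{s\in V/N}|\phi_{c,s}\rangle\langle\phi_{c,s}|,\qquad|\phi_{c,s}\rangle=\sum_{u\in s}\sqrt{\pi(u)}\,(-1)^{\langle u,v\rangle}|u\rangle.$$

In each syndrome class $s$ choose a most likely coset of $S$, and let $Q$ project onto the basis vectors in the chosen cosets. The sign $(-1)^{\langle u,v\rangle}$ is constant on each coset of $S$. Hence $Q\tau_cQ$ does not depend on $c$, and its trace is $1-P_{\rm ML}$.

The gentle measurement inequality $\|\tau-Q\tau Q\|_1\le2\sqrt{1-\operatorname{Tr}Q\tau}$ [23] bounds the remainder of $\tau_c$. The common part contributes nothing to Eq. (1), by Lemma 1 with $F=\emptyset$. This proves the upper bound.

For the lower bound, use $\rho$ and $\rho'$ from part (2). A logical Bell measurement gives an outcome $c'$ that equals $c$ for $\rho$, and is uniform and independent of $c$ for $\rho'$. Next test whether the emitted state lies in the support of $\tau_{c'}$. For $\rho$ the test always succeeds. For $\rho'$, orthogonality of characters gives the success probability

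$$\sum_s\frac{\mathbb E|\langle\phi_{c',s}|\phi_{c,s}\rangle|^2}{\pi(s)}=\sum_s\sum_{L\subseteq s}\frac{\pi(L)^2}{\pi(s)}\le\sum_s\max_{L\subseteq s}\pi(L)=1-P_{\rm ML}.$$

Here $L$ runs over cosets of $S$, and classes with $\pi(s)=0$ are omitted. $\square$

Along any family of codes, the leakage of $\mu_N$ in these models therefore vanishes exactly when the corresponding decoding failure probability does. Consider the planar surface code [24], which Ref. [7] found incompatible with the block mask. By bond percolation, $P_{\rm er}(q)$ tends to $0$ for $q<1/2$ and to $1$ for $q>1/2$ [25,26]. The normalizer mask thus tolerates every flagged leak rate below one half, and no Pauli mask tolerates a rate above it.

## IV. Randomness cost of encrypting encoded states

The normalizer mask stores $2k$ key bits but consumes $n+k$ random bits. We now ask how much of this randomness is needed. The lower bound assumes neither linearity nor compatibility.

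### A. A lower bound for all Pauli masks

A server can guess most gates of a low-entropy mask. It then needs the parity of the number of wrong guesses, although it sees only a random sample of them. The following estimate, proved in Appendix A, supplies that parity.

**Lemma 2.** *Let $0<r<1$ and $h\ge0$. There is a function $f:\{0,\dots,n\}\to[-1,1]$ such that*

$$\mathbb E\big[(-1)^Wf(K)\big]\ge e^{-2h/r}$$

*whenever $W\in\{0,\dots,n\}$ has mean at most $h$ and $K$, given $W$, is binomial with parameters $W$ and $r$.*

**Proposition 4. Entropy required for secrecy**

*Suppose that a nontrivial logical Pauli operator has $D$ representatives with pairwise disjoint supports. Let $\mu$ be any mask with Shannon entropy $H$ bits, and let $\Delta$ be its leakage under the flagged leak of rate $q>0$. Then*

$$H\ge\frac{q^2D}{4}\ln\frac1\Delta. \tag{7}$$

*If $\Delta\le1/2$, then also*

$$H\ge\frac{q^2D}{64}\ln\frac D5. \tag{8}$$

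*Proof.* Put $r=q/2$. Let $A$ contain each qubit independently with probability $t$, and set $Y=(A,v_A)$. The polynomial $\psi(t)=\mathbb E_AH(v_A)$ takes values in $[0,H]$. Differentiating with respect to each inclusion probability gives

$$\psi'(t)=\sum_j\mathbb E_AH(v_j\mid v_{A\setminus\{j\}})\ge\sum_jH(v_j\mid Y).$$

By the mean value theorem, we can fix $t\in(0,r)$ with $\sum_jH(v_j\mid Y)\le H/r$.

Let $\ell_1,\dots,\ell_D$ be the representatives. For $j$ in the support of $\ell_i$, put $x_j=\langle(\ell_i)_j,v_j\rangle$, and let $\hat x_j$ be its most likely value given $Y$. The binary entropy of $p$ is at least $2\min\{p,1-p\}$, so $\Pr[\hat x_j\ne x_j]\le H(v_j\mid Y)/2$. Let $W_i$ count the wrong guesses on $\ell_i$, and let $\bar W$ be the average of the $W_i$. Then

$$\mathbb E\bar W\le h_0:=\frac H{qD}.$$

Let $B$ be an independent random set of density $r$. Since $t+r\le q$, the server can sample the pair $(A,B)$ inside its leaked set. It then knows the number $K_i$ of wrong guesses on $\ell_i$ that lie in $B$. Given $(v,A)$, the $K_i$ are independent binomial variables with parameters $W_i$ and $r$.

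Choose signs so that all $D$ representatives act identically on the code space, and take plaintexts with eigenvalues $\pm1$. The server measures every representative. It multiplies outcome $i$ by the signs $(-1)^{\hat x_j}$ on that support and obtains $\pm(-1)^{W_i}$. It can therefore compute

$$T=\pm\frac1D\sum_{i=1}^D(-1)^{W_i}f(K_i).$$

Take $f$ from Lemma 2 with $h=h_0$, and apply the lemma to $W_i$ with $i$ uniform. This gives $\Delta\ge e^{-2h_0/r}=e^{-4H/(q^2D)}$, which is Eq. (7).

For Eq. (8), take $h=8h_0$ instead. By Markov's inequality, $\bar W\le h$ with probability at least $7/8$. Condition on any $(v,A)$ for which this holds, and apply the lemma to the empirical distribution of $W_1,\dots,W_D$. The conditional mean of $\pm T$ is at least $\theta=e^{-32H/(q^2D)}$. By Hoeffding's inequality, the sign of $T$ fails to identify the plaintext with conditional probability at most $e^{-D\theta^2/2}$. Hence

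$$\Delta\ge\tfrac34-2e^{-D\theta^2/2}.$$

If $\Delta\le1/2$, then $D\theta^2\le2\ln8<5$, which gives Eq. (8). $\square$

### B. A matching construction for the surface code

The planar code of distance $d$ has $n=d^2+(d-1)^2$ qubits on the edges of a square lattice. Its star and plaquette generators have degree $z=9$. The horizontal edges form $d$ rows and $d$ columns. The product of $Z$ along any row represents $\bar Z$, and the product of $X$ along any column represents $\bar X$. Neighboring rows differ by the $d$ plaquettes between them, and neighboring columns by the $d$ stars between them.

For $1\le w\le d$, let $M_0$ be spanned by the plaquettes between the first $w$ rows and the stars between the first $w$ columns. Adding the first row and column operators gives a linear pad with $2+2d(w-1)$ random bits. We call it the *strip mask*.

**Corollary 3. Randomness cost for the planar surface code**

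*Let $0<\eta\le1/50$ and $8d^22^{-d}\le\varepsilon\le1/2$. The least entropy $H_{\min}$ of a Pauli mask with $\Delta_\eta\le\varepsilon$ satisfies*

$$\frac{\eta^2}{68}\,d\ln\frac d{5\varepsilon}\ \le\ H_{\min}\ \le\ 2d\Big\lceil\log_2\frac{8d^2}\varepsilon\Big\rceil. \tag{9}$$

*Thus $H_{\min}=\Theta(d\log(d/\varepsilon))$ for fixed $\eta$. A compatible mask with a two-bit key meets the upper bound.*

*Proof.* Apply Proposition 4 with $D=d$ and $q=\eta$. Adding $4H\ge\eta^2d\ln(1/\varepsilon)$ and $64H\ge\eta^2d\ln(d/5)$ gives the lower bound.

For the strip mask, a vector of $M_0^\perp\setminus M^\perp$ anticommutes with the first row or the first column operator. Since it commutes with $M_0$, it anticommutes with all of the first $w$ rows or all of the first $w$ columns. These are disjoint, so $\delta\ge w$. As $9e\eta<1/2$ and $n<2d^2$, Proposition 2 gives $\Delta_\eta\le8d^22^{-w}$. Take $w=\lceil\log_2(8d^2/\varepsilon)\rceil$, which is at most $d$. $\square$

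With perfect gates, two random bits encrypt this code at every distance. Under constant noise, even leakage $1/2$ requires order $d\log d$ bits. Leakage $e^{-\Omega(d)}$ requires order $n$ bits, which is what the normalizer mask uses.

## V. Conclusion

We have determined which Pauli masks are compatible with a stabilizer code, which are secret, and to what order in the noise they remain so. The block mask and fixed logical representatives have secrecy distance at most one. The normalizer mask raises it to the code distance on every code, with a key of $2k$ bits and a single layer of gates. It is optimal among compatible masks and has a constant threshold on LDPC codes, including for coherent leaks. On the planar surface code the required randomness is determined up to factors that depend only on the noise strength.

The results have limits. They assume that the block entering the encryption layer is a codeword up to noise of the form (2), so leakage inside the encoder needs its own analysis. They give confidentiality but do not let the client detect a wrong result, and they do not cover a server that observes the decryption. They answer the coherent-leak question of Ref. [10] for Pauli encryption, but not for the full verification protocol studied there. Natural next steps are to extend Proposition 2 to client circuits of larger depth and to find the exact dependence on $\eta$ in Eq. (9).

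## Appendix A: Estimating a parity from a random sample

We prove Lemma 2 by the method of Refs. [21,22]. The quantity $\mathbb E[(-1)^Wf(K)]$ is bilinear in $f$ and in the law of $W$, and both range over compact convex sets. By the minimax theorem, it suffices to show that each admissible law satisfies

$$\beta:=\sum_{j=0}^n\big|\mathbb E[(-1)^W\mathbf 1_{K=j}]\big|\ge e^{-2h/r}.$$

For any complex $\omega$ with $|\omega|=1$,

$$\big|\mathbb E\,(r-1-r\omega)^W\big|=\big|\mathbb E\,(-1)^W\omega^K\big|\le\beta. \tag{A1}$$

Define

$$G(s)=\mathbb E\Big(\frac{1-s}{1+s}\Big)^W.$$

This function is holomorphic and bounded in modulus by $1$ for $\operatorname{Re}s\ge0$. Put $\kappa=1/r-1$. On the line $\operatorname{Re}s=\kappa$, the point $(1-s)/(1+s)=-1+2/(1+s)$ lies on the circle with center $r-1$ and radius $r$. Equation (A1) gives $|G|\le\beta$ there.

For real $0<s<\min\{1,\kappa\}$, Jensen's inequality and Hadamard's three-lines theorem give

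$$\Big(\frac{1-s}{1+s}\Big)^h\le G(s)\le\beta^{s/\kappa}.$$

Raising both sides to the power $\kappa/s$ and letting $s\to0$ yields $\beta\ge e^{-2h\kappa}\ge e^{-2h/r}$. $\square$

## References

[1] A. Ambainis, M. Mosca, A. Tapp and R. de Wolf, "Private quantum channels," FOCS (2000).

[2] A. Broadbent and S. Jeffery, "Quantum homomorphic encryption for circuits of low T-gate complexity," CRYPTO (2015).

[3] M. Liang, "Teleportation-based quantum homomorphic encryption scheme with quasi-compactness and perfect security," Quantum Inf. Process. **19**, 28 (2020).

[4] Y. Ouyang, S.-H. Tan and J. F. Fitzsimons, "Quantum homomorphic encryption from quantum codes," Phys. Rev. A **98**, 042334 (2018).

[5] Y. Ouyang and P. P. Rohde, "Permutational-key quantum homomorphic encryption with homomorphic quantum error-correction," arXiv:2204.10471.

[6] I. Sohn, B. Kim, K. Bae and W. Lee, "Error correctable efficient quantum homomorphic encryption," arXiv:2401.08059.

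[7] K. Sen and M. A. Martin-Delgado, "Homomorphic quantum error correction," arXiv:2605.25692.

[8] S. Shukla, D. E. Browne and S. Nishio, "Anticipating decoder side-channel attacks in fault-tolerant quantum computers," arXiv:2607.12174.

[9] J. Shen and H. Zhong, "Execution-transcript privacy for fault-tolerant surface-code memories," arXiv:2609.09334.

[10] T. Kapourniotis, D. Leichtle, L. Music and H. Ollivier, "Plugging leaks in fault-tolerant quantum computation and verification," arXiv:2510.03227.

[11] L. H. Ozarow and A. D. Wyner, "Wire-tap channel II," AT&T Bell Lab. Tech. J. **63**, 2135 (1984).

[12] A. Ambainis and A. Smith, "Small pseudo-random families of matrices: Derandomizing approximate quantum encryption," RANDOM (2004).

[13] S. J. Beale and J. J. Wallman, "Randomized compiling in fault-tolerant quantum computation," arXiv:2306.13752.

[14] F. G. Lacerda, J. M. Renes and R. Renner, "Classical leakage resilience from fault-tolerant quantum computation," arXiv:1404.7516.

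[15] J. M. Renes, "Duality of channels and codes," IEEE Trans. Inf. Theory **64**, 577 (2018).

[16] P. Aliferis, D. Gottesman and J. Preskill, "Quantum accuracy threshold for concatenated distance-3 codes," Quantum Inf. Comput. **6**, 97 (2006).

[17] A. A. Kovalev and L. P. Pryadko, "Fault tolerance of quantum low-density parity check codes with sublinear distance scaling," Phys. Rev. A **87**, 020304(R) (2013).

[18] Z. Han, Y. Zhao, Y. Xu, Y. Wang and Z.-W. Liu, "Coherent error threshold for quantum LDPC codes," arXiv:2609.20537.

[19] S. Tamiya and M. Koashi, "Proof of a positive coherent-error threshold for topological quantum codes," arXiv:2609.20708.

[20] A. Ashikhmin, G. Kramer and S. ten Brink, "Extrinsic information transfer functions: Model and erasure channel properties," IEEE Trans. Inf. Theory **50**, 2657 (2004).

[21] A. Moitra and M. Saks, "A polynomial time algorithm for lossy population recovery," arXiv:1302.1515.

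[22] Y. Polyanskiy, A. T. Suresh and Y. Wu, "Sample complexity of population recovery," arXiv:1702.05574.

[23] M. M. Wilde, *Quantum Information Theory*, 2nd ed. (Cambridge University Press, 2017), Sec. 9.4.

[24] S. B. Bravyi and A. Y. Kitaev, "Quantum codes on a lattice with boundary," arXiv:quant-ph/9811052.

[25] H. Kesten, "The critical probability of bond percolation on the square lattice equals 1/2," Commun. Math. Phys. **74**, 41 (1980).

[26] T. M. Stace, S. D. Barrett and A. C. Doherty, "Thresholds for topological codes in the presence of loss," Phys. Rev. Lett. **102**, 200501 (2009).
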